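\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cst}{\mathbf{C}^*}
\newcommand{\Unc}[1]{U_{#1}^{\mathrm{nc}}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defin}[equation]{Definition}
\newenvironment{definition}{\begin{defin}\em}{\end{defin}}
\newtheorem{exa}[equation]{Example}
\newenvironment{example}{\begin{exa}\em}{\end{exa}}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

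\begin{document}

\title{Compact dual groups and Brown cogroup C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the functors in groups which are representable on the category of
unital C$^*$-algebras, that is, the compact dual groups in the sense of
Voiculescu. We prove that each of them is a product of functors
$A\mapsto U(M_n(A))$, so that its C$^*$-algebra is a full free product of Brown
algebras. The main step is a Peter--Weyl theorem in which the divisions of the
group take the place of a Haar state. This result determines which compact
groups extend to non-commutative C$^*$-coefficients. It also gives all the
adjunctions and all the autoequivalences of the category of unital
C$^*$-algebras.
\end{abstract}

{\em MSC:\/} 46L09, 46M15, 46L53, 18C40
\medskip

{\em Keywords:\/} Dual groups; Cogroups; Coloops; Free products; Brown algebra;
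Adjoint functors.


\section{Introduction}

\subsection{Presentation of the problem and overview of the results}

By Gelfand duality, a compact group is the same thing as a functor in groups
which is representable on commutative unital C$^*$-algebras. In this paper we
determine the functors in groups which are representable on {\em all} unital
C$^*$-algebras.

The representing object of a functor in groups is called a {\em cogroup}
\cite{EH}. Its comultiplication takes values in the categorical coproduct, here
the full free product, whereas that of a quantum group takes values in a tensor
product. In several algebraic categories, cogroups are very rigid. D.~Kan
\cite{Kan} proved that a cogroup in the category of groups is a free group,
with $\D x=x^{(1)}x^{(2)}$ on a basis. Freeness was proved by I.~Berstein
\cite{Ber} for connected graded associative algebras (see also \cite{Zha}), and
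by B.~Fresse \cite{Fre} for complete algebras over an operad. The representable
functors from associative rings to abelian groups were determined by G.~Bergman
and A.~Hausknecht \cite{BH}.

Cogroups were brought into operator algebras by D.~Voiculescu \cite{Voi} in
1987, under the name of {\em dual groups}. He allows projective limits of
C$^*$-algebras, and we call {\em compact} the dual groups given by a single
C$^*$-algebra. The basic examples are the algebras $\Unc{n}$ of L.~Brown
\cite{Bro,McC}, generated by the entries of a universal unitary matrix. Their
free products, such as the full C$^*$-algebras of free groups, are examples too.
To our knowledge, no other compact example has been found, and no structure
theorem was available. In particular, it was not known which compact groups are
the group of characters of a compact dual group. This lifting question is
formulated, for $*$-algebras, by G.~C\'ebron and M.~Ulrich \cite[\S 1.2]{CU},
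who also propose the C$^*$-algebraic setting as a direction of research.

Two natural methods fail here. The freeness theorems for algebras start from the
indecomposable part $J/J^2$ of the augmentation ideal, and this is zero in a
C$^*$-algebra. The theory of compact quantum groups \cite{Wor} starts from a Haar
state, and $\Unc{n}$ has none for $n\geq 2$, for any of the five usual
convolutions \cite{CU}.

We work instead with functors, as A.~Frabetti and I.~Shestakov \cite{FS} do for
formal diffeomorphisms with non-commutative coefficients. They treat the
multiplication and the two {\em divisions} as natural operations on the points
of a representable functor. They then compare the resulting co-operations with
those of an ordinary bialgebra, through the {\em canonical projection} of the
free product onto the tensor product. Their paper is purely algebraic, but both
tools make sense for C$^*$-algebras. In our setting the divisions compare two
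representations which agree on a subspace, and the canonical projection
produces an algebra from which the cogroup can be rebuilt.
\medskip

We first single out, in any cogroup C$^*$-algebra $H$, a subspace $L$ of
{\em linear elements}, and we prove that it is large
(Thm.~\ref{thm-separation}). Then we show that the dual space of $L$ is a
C$^*$-algebra under convolution, and in fact a product of matrix algebras
(Thm.~\ref{thm-R}). Our main result follows: $H$ is a free product of Brown
algebras, and its functor is
$$
A\longmapsto \prod_{i\in I}U\big(M_{n_i}(A)\big)
$$
for a unique family of positive integers $n_i$ (Thm.~\ref{thm-main} and
Cor.~\ref{cor-morphisms}). We assume neither that $H$ is separable, nor that it
has enough finite-dimensional representations, nor that $\D$ is polynomial on a
dense subalgebra. As a consequence, a compact group lifts to a compact dual
group if and only if it is a product of unitary groups (Cor.~\ref{cor-lift}).
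Finally, we prove an analogue of the Eilenberg--Watts theorem: an endofunctor of
the category of unital C$^*$-algebras has a left adjoint if and only if it is a
product of functors $M_n(A)$ and $M_n(A^{\mathrm{op}})$
(Thm.~\ref{thm-adjoint}). Hence the identity and the opposite algebra are the
only autoequivalences of this category (Cor.~\ref{cor-auto}). We do not treat
non-compact dual groups, and the classification does not extend to loops
(Ex.~\ref{ex-loop}).

Several devices in the proofs are borrowed. Multiplying double cosets by placing
two operators on overlapping subspaces is a method of G.~Olshanski and
Yu.~Neretin \cite{Ner}. The passage to $2\times 2$ matrices in Section
\ref{sec-linear} is modelled on V.~Paulsen's off-diagonal technique \cite{Pau}.
The telescoping argument in the Appendix is a known cancellation argument,
cf.~\cite{Neu,LY}. The study of adjunctions through the co-operations of a
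representing object goes back to P.~Freyd \cite{Frd}.

\subsection{Motivation: symmetries in non-commutative probability}

Two independent random elements of a compact group are described by a state on
a tensor product. For free, Boolean or monotone independence the two copies of
the algebra no longer commute, and the joint distribution is a state on the free
product. To multiply such random elements one needs a comultiplication with
values in the free product. For this reason dual groups are the standard setting
for convolutions and L\'evy processes with respect to these independences
\cite{BGS}.

The compact part of this theory has been developed on the unitary example. Haar
traces and L\'evy processes on $\Unc{n}$ are studied in \cite{CU}, and de Finetti
theorems in \cite{BCFMW}. Compact quantum groups, by contrast, include all compact
groups and also free versions of several of them \cite{Wan}. One is therefore led
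to look for orthogonal, symplectic or permutation dual groups, possibly with a
comultiplication given by functional calculus rather than by polynomials. Our
result shows that no compact ones exist.

{\small\tableofcontents}


\section{Cogroups in C$^*$-algebras}

\subsection{Cogroups and functors in groups}

Let $\Cst$ be the category of unital C$^*$-algebras and unital
$*$-homomorphisms, the zero algebra being allowed. Its initial object is $\C$,
its product is the algebra of bounded families, and its coproduct is the full
unital free product $\sqcup$. We write $x^{(1)},x^{(2)}$ for the two copies of
$x\in H$ in $H\sqcup H$, and $\langle g,h\rangle:H\sqcup H\to A$ for the map
induced by $g,h:H\to A$. The unitary group of $A$ is $U(A)$.

\begin{definition}
A {\bf cogroup C$^*$-algebra}, or {\bf compact dual group}, is an object $H$ of
$\Cst$ with morphisms $\D:H\to H\sqcup H$, $\eps:H\to\C$ and $S:H\to H$ such
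that every set $G(A)=\Hom(H,A)$ is a group, with product, unit and inverse
$$
gh=\langle g,h\rangle\circ\D,\qquad e=\eps(\cdot)1,\qquad g^{-1}=g\circ S .
$$
Its {\bf divisions} are $g\backslash h=g^{-1}h$ and $g/h=gh^{-1}$.
\end{definition}

By the Yoneda lemma, this is equivalent to the usual axioms on $\D$, $\eps$ and
$S$, and every functor in groups on $\Cst$ with representable underlying functor
in sets arises in this way, cf.~\cite[\S 2.2]{FS}. Juxtaposition of elements of
$G(A)$ always denotes the group law. Morphisms are applied to matrices entry by
entry.

\begin{example}
The {\bf Brown algebra} $\Unc{n}$ is the universal unital C$^*$-algebra generated
by the entries of a unitary $n\times n$ matrix $u$. It represents
$A\mapsto U(M_n(A))$, and $\D(u)=u^{(1)}u^{(2)}$. For any family
$\bfn=(n_i)_{i\in I}$ of positive integers, the free product
$H_\bfn=\bigsqcup_{i\in I}\Unc{n_i}$ represents
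$$
G_\bfn(A)=\prod_{i\in I}U\big(M_{n_i}(A)\big).
$$
We call $H_\bfn$ a {\bf Brown cogroup}. The empty family gives $H_\bfn=\C$.
\end{example}

\begin{definition}
A {\bf corepresentation} of $H$ is a unitary $v\in M_m(H)$ such that
$\D(v)=v^{(1)}v^{(2)}$. By the Yoneda lemma, the maps $g\mapsto g(v)$ are exactly
the natural homomorphisms $G(A)\to U(M_m(A))$. In particular $\eps(v)=1$ and
$g^{-1}(v)=g(v)^*$.
\end{definition}

From now on $H$ is a fixed cogroup C$^*$-algebra and $G$ is its functor.

\subsection{Divisions and fixed vectors}

For a Hilbert space $E$ we write $G(E)$ for $G(B(E))$. Thus the unital
representations of $H$ on $E$ form a group. We regard a vector as an operator
$\C\to E$, so that $\xi^*\eta$ is the inner product and $\xi\eta^*$ has rank at
most one.

Since $G$ is a functor which preserves products, every morphism
$\prod_\alpha B(E_\alpha)\to B(E)$ induces a group homomorphism
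$\prod_\alpha G(E_\alpha)\to G(E)$. Therefore {\em direct sums, amplifications,
unitary conjugations and Hilbert space ultraproducts of representations respect
the group law}. We use this without further mention.

\begin{definition}
A bounded operator $T:E\to E'$ {\bf intertwines} $g\in G(E)$ with $g'\in G(E')$
if $Tg(x)=g'(x)T$ for all $x\in H$. We say that $g$ {\bf fixes} $\xi\in E$ if
$g(x)\xi=\eps(x)\xi$ for all $x\in H$.
\end{definition}

\begin{lemma}
\label{lemma-basic}
\begin{enumerate}
\item If $T$ intertwines $g$ with $g'$ and $h$ with $h'$, then it intertwines
$gh$ with $g'h'$ and $g^{-1}$ with $g'^{-1}$.
\item The elements of $G(E)$ which fix a vector $\xi$ form a subgroup $G_\xi$.
\item If $T$ intertwines $g$ with both $g'$ and $g''$, then $g'\backslash g''$
and $g'/g''$ fix every vector in the range of $T$.
\item If $\xi^*g(x)\xi=\eps(x)\|\xi\|^2$ for all $x\in H$, then $g$ fixes $\xi$.
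\end{enumerate}
\end{lemma}

\begin{proof}
The elements $z\in H\sqcup H$ such that
$T\langle g,h\rangle(z)=\langle g',h'\rangle(z)T$ form a closed subalgebra
containing both copies of $H$. It is therefore the whole algebra, and taking
$z=\D x$ proves the first claim of 1. The claim on inverses follows from
$g^{-1}=g\circ S$. For 2, note that $g$ fixes $\xi$ exactly when $\xi:\C\to E$
intertwines $e$ with $g$. In 3, by 1 the operator $T$ intertwines
$e=g\backslash g=g/g$ with each of the two quotients. For 4, expand
$\|g(x)\xi-\eps(x)\xi\|^2$.
\end{proof}


\section{Linear elements of a cogroup}
\label{sec-linear}

In this section we characterise the entries of corepresentations by an
invariance property, and we show that there are many elements with this
property.

\subsection{Double cosets and states}

\begin{definition}
\label{def-linear}
An element $x\in H$ is {\bf linear} if
$$
\xi^*(hgk)(x)\,\eta=\xi^*g(x)\,\eta
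$$
for every Hilbert space $E$, all $\xi,\eta\in E$, and all $g\in G(E)$,
$h\in G_\xi$, $k\in G_\eta$. The linear elements form a closed subspace $L$ of
$H$, which contains $1$.
\end{definition}

\begin{example}
\label{ex-linear}
The entries of a corepresentation $v\in M_m(H)$ are linear. Indeed
$(hgk)(v)=h(v)g(v)k(v)$, the operator $k(v)$ is the identity on
$\C^m\otimes\eta$, and $h(v)^*$ is the identity on $\C^m\otimes\xi$.
\end{example}

Given $g\in G(E)$ and $\xi,\eta\in E$ with $\|\xi\|^2+\|\eta\|^2=1$, we define a
state of $M_2(H)$ by
$$
\omega_{g,\xi,\eta}\begin{pmatrix}a&x\\ y&b\end{pmatrix}
=\xi^*g(a)\xi+\xi^*g(x)\eta+\eta^*g(y)\xi+\eta^*g(b)\eta .
$$
Every unital representation of $M_2(H)$ is equivalent to one of the form
$\Id\otimes g$. By the GNS construction, every state therefore has this form.

\begin{definition}
For two states of $M_2(H)$, we write $\omega\sim\omega'$ if there exist
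$g,\xi,\eta$ and $h\in G_\xi$, $k\in G_\eta$ such that
$\omega=\omega_{g,\xi,\eta}$ and $\omega'=\omega_{hgk,\xi,\eta}$.
\end{definition}

\begin{lemma}
\label{lemma-congruence}
The relation $\sim$ is an equivalence relation, and its graph is convex and
weak$^*$ closed.
\end{lemma}

\begin{proof}
It is reflexive and symmetric because $G_\xi$ and $G_\eta$ are groups. For
transitivity, suppose that $\omega_{g,\xi,\eta}=\omega_{g',\xi',\eta'}$, with
$g\in G(E)$ and $g'\in G(E')$, and let
$$
\omega_1=\omega_{hgk,\xi,\eta},\qquad \omega_2=\omega_{h'g'k',\xi',\eta'},
$$
where $h,k,h',k'$ fix $\xi,\eta,\xi',\eta'$ respectively. We must show that
$\omega_1\sim\omega_2$.

The equality of states means that $g(x)\xi+g(y)\eta\mapsto g'(x)\xi'+g'(y)\eta'$
is isometric. We may use this map to identify the two cyclic subspaces. Then
$$
E=E_0\oplus E_1,\quad E'=E_0\oplus E_2,\quad g=g_0\oplus g_1,\quad
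g'=g_0\oplus g_2,
$$
with $\xi=\xi'$ and $\eta=\eta'$ in $E_0$. On $E_0\oplus E_1\oplus E_2$ put
$\tilde g=g_0\oplus g_1\oplus g_2$. Extend $h,k$ by $e$ on $E_2$, and $h',k'$ by
$e$ on $E_1$. Then $h\tilde gk$ is the direct sum of the original $hgk$ and of
$g_2$, so $\omega_1=\omega_{h\tilde gk,\xi,\eta}$. Likewise
$\omega_2=\omega_{h'\tilde gk',\xi,\eta}$. These two elements lie in the same
double coset $G_\xi\,\tilde g\,G_\eta$, hence $\omega_1\sim\omega_2$.

For convexity, take two related pairs, given by data $(g_j,h_j,k_j,\xi_j,\eta_j)$
for $j=1,2$. Their convex combination is given by the direct sums of the
representations and by the vectors $\sqrt t\,\xi_1\oplus\sqrt{1-t}\,\xi_2$ and
$\sqrt t\,\eta_1\oplus\sqrt{1-t}\,\eta_2$.

For closedness, take a convergent net of related pairs, given by data
$(g_\alpha,h_\alpha,k_\alpha,\xi_\alpha,\eta_\alpha)$. Form the ultraproduct
$(g,h,k,\xi,\eta)$ along an ultrafilter containing the tails of the net. Then
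$h$ fixes $\xi$, $k$ fixes $\eta$, and the limit pair is
$(\omega_{g,\xi,\eta},\omega_{hgk,\xi,\eta})$.
\end{proof}

\subsection{Separation by linear elements}

We need a general fact on state spaces, whose proof is given in the Appendix.

\begin{proposition}
\label{prop-convex}
Let $\sim$ be an equivalence relation on the state space of a unital
C$^*$-algebra $B$, with convex and weak$^*$ closed graph. Call a self-adjoint
element $z\in B$ {\bf invariant} if $p(z)=q(z)$ whenever $p\sim q$. Then two
states which agree on all invariant elements are equivalent.
\end{proposition}

The next result is our substitute for the Peter--Weyl theorem.

\begin{theorem}
\label{thm-separation}
Let $g\in G(E)$ and let $\xi\in E$ be a unit vector. If $\xi^*g(x)\xi=\eps(x)$
for all $x\in L$, then $g$ fixes $\xi$. In particular, $e$ is the only element of
$G(E)$ which agrees with $e$ on $L$.
\end{theorem}

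\begin{proof}
We first describe the invariant elements
$z=\left(\begin{smallmatrix}a&x\\ x^*&b\end{smallmatrix}\right)$ of $M_2(H)$. For
such a $z$, for any $f\in G(E')$ and any vectors $\alpha,\beta\in E'$, the number
$$
\alpha^*f(a)\alpha+2\,\mathrm{Re}\,\alpha^*f(x)\beta+\beta^*f(b)\beta
$$
depends only on the double coset $G_\alpha fG_\beta$. The normalisation of the
vectors is irrelevant, by homogeneity. If $\beta=0$, the double coset is the
whole group. Hence $\alpha^*f(a)\alpha=\eps(a)\|\alpha\|^2$ for all $f$ and
$\alpha$, and $a$ is a scalar. Similarly $b$ is a scalar. So
$\mathrm{Re}\,\alpha^*f(x)\beta$ depends only on the double coset. Replacing
$\beta$ by $\ii\beta$, we conclude that $x\in L$.

Now put $\zeta=\xi/\sqrt2$. By hypothesis, the states $\omega_{e,\zeta,\zeta}$
and $\omega_{g,\zeta,\zeta}$ agree on all invariant elements. By Lemma
\ref{lemma-congruence} and Proposition \ref{prop-convex} they are equivalent.
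Thus there are $f,\alpha,\beta$ and $h\in G_\alpha$, $k\in G_\beta$ with
$$
\omega_{e,\zeta,\zeta}=\omega_{f,\alpha,\beta},\qquad
\omega_{g,\zeta,\zeta}=\omega_{hfk,\alpha,\beta}.
$$
The first equality gives $\|\alpha\|^2=\|\beta\|^2=\alpha^*\beta=1/2$, so
$\alpha=\beta$. It also gives $\alpha^*f(y)\alpha=\eps(y)/2$ for all $y\in H$, so
$f$ fixes $\alpha$ by Lemma \ref{lemma-basic}. Hence $hfk$ fixes $\alpha$. The
second equality then gives $\xi^*g(y)\xi=\eps(y)$ for all $y\in H$, and $g$ fixes
$\xi$.
\end{proof}


\section{Convolution algebra of a cogroup}

In this section we show that the dual space of $L$ is a product of matrix
algebras, and that its normal representations give the corepresentations of $H$.

\subsection{Convolution and canonical projection}

\begin{definition}
Let $R=L^*$ be the dual Banach space of $L$. For $g\in G(E)$ and
$\xi,\eta\in E$, we call {\bf coefficient} the element $[\xi,g,\eta]\in R$ given
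by $x\mapsto\xi^*g(x)\eta$.
\end{definition}

Every bounded functional $\phi$ on a C$^*$-algebra is a matrix coefficient of a
representation, for two vectors the product of whose norms is $\|\phi\|$. By the
Hahn--Banach theorem, every $a\in R$ can therefore be written $[\xi,g,\eta]$ with
$\|\xi\|\,\|\eta\|=\|a\|$. By the definition of $L$,
\begin{equation}
\label{eq-invariance}
[\xi,hgk,\eta]=[\xi,g,\eta]\qquad\mbox{for } h\in G_\xi,\ k\in G_\eta .
\end{equation}

As in \cite[\S 2.3]{FS}, let $\pi:H\sqcup H\to H\otimes H$ be the
{\bf canonical projection}, here onto the minimal tensor product, and put
$\D^\otimes=\pi\circ\D$. For $g\in G(E)$ and $h\in G(E')$, denote by
$g^{[1]}=g(\cdot)\otimes1$ and $h^{[2]}=1\otimes h(\cdot)$ their amplifications
to $E\otimes E'$. Then $(g\otimes h)\circ\D^\otimes=g^{[1]}h^{[2]}$. It follows
that the convolution
$$
\phi\ast\psi=(\phi\otimes\psi)\circ\D^\otimes
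$$
is associative, and makes $H^*$ a Banach algebra with unit $\eps$. It is jointly
weak$^*$ continuous on bounded sets, because each $\D^\otimes x$ is a norm limit
of finite sums of elementary tensors.

\begin{proposition}
\label{prop-banach}
The convolution descends to $R=H^*/L^\perp$. It makes $R$ a Banach algebra with
unit $\eps|_L$ of norm one, and
\begin{equation}
\label{eq-tensor}
[\xi,g,\eta]\,[\xi',h,\eta']=[\xi\otimes\xi',\,g^{[1]}h^{[2]},\,\eta\otimes\eta'].
\end{equation}
The product is jointly weak$^*$ continuous on the unit ball of $R$.
\end{proposition}

\begin{proof}
To see that $L^\perp$ is a two-sided ideal, we show that for $x\in L$ and
$\psi\in H^*$ both $y=(\Id\otimes\psi)\D^\otimes x$ and
$y'=(\psi\otimes\Id)\D^\otimes x$ are linear. Write $\psi=\xi'^*f(\cdot)\eta'$
with $f\in G(E')$. For $g\in G(E)$, $h\in G_\xi$ and $k\in G_\eta$, the number
$\xi^*(hgk)(y)\eta$ is the value at $x$ of
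$$
\big[\xi\otimes\xi',\ h^{[1]}\cdot g^{[1]}f^{[2]}\cdot c,\ \eta\otimes\eta'\big],
\qquad c=f^{[2]}\backslash\big(k^{[1]}f^{[2]}\big).
$$
Clearly $h^{[1]}$ fixes $\xi\otimes\xi'$. The operator
$\zeta\mapsto\eta\otimes\zeta$ from $E'$ to $E\otimes E'$ intertwines $f$ with
$f^{[2]}$, and $e$ with $k^{[1]}$. So it also intertwines $f$ with
$k^{[1]}f^{[2]}$, and $c$ fixes $\eta\otimes\eta'$ by Lemma \ref{lemma-basic}. By
(\ref{eq-invariance}) we may remove $h^{[1]}$ and $c$, and we obtain
$\xi^*g(y)\eta$. Thus $y\in L$.

The proof for $y'$ is symmetric. We write
$f^{[1]}(hgk)^{[2]}=c'\cdot f^{[1]}g^{[2]}\cdot k^{[2]}$ with
$c'=(f^{[1]}h^{[2]})/f^{[1]}$, and we use the operator
$\zeta\mapsto\zeta\otimes\xi$.

Formula (\ref{eq-tensor}) is the definition of the convolution. Finally, two
convergent nets in the unit ball of $R$ lift to the unit ball of $H^*$. Every
subnet has a further subnet along which both lifts converge. Joint continuity
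therefore passes from $H^*$ to $R$.
\end{proof}

\subsection{Group law in terms of the convolution}

Formula (\ref{eq-tensor}) only involves products of commuting representations.
To reach an arbitrary product $gh$, we insert an operator between the two
factors.

\begin{lemma}
\label{lemma-insertion}
Let $g,h\in G(E)$ and $\xi,\eta\in E$. There is a linear map $\Lambda:B(E)\to R$
of norm at most $\|\xi\|\,\|\eta\|$ such that
$$
\Lambda(1)=[\xi,gh,\eta]\qquad\mbox{and}\qquad
\Lambda(\zeta\zeta'^*)=[\xi,g,\zeta]\,[\zeta',h,\eta]
$$
for all $\zeta,\zeta'\in E$. On the unit ball, it is continuous from the weak
operator topology to the weak$^*$ topology.
\end{lemma}

\begin{proof}
Let $T\in B(E)$ be a contraction. We call {\em realisation} of $T$ a Hilbert
space $\tilde E$ with two isometries $V,W:E\to\tilde E$ and two elements
$\tilde g,\tilde h\in G(\tilde E)$, such that
$$
V^*W=T,\qquad V\mbox{ intertwines }g\mbox{ with }\tilde g,\qquad
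W\mbox{ intertwines }h\mbox{ with }\tilde h .
$$
Its {\em value} is $[V\xi,\tilde g\tilde h,W\eta]$. For an isometry $V$, define
$g_V\in G(\tilde E)$ by
$$
g_V(x)=Vg(x)V^*+\eps(x)(1-VV^*).
$$
A realisation always exists: take $\tilde E=E\oplus E$, $V\zeta=\zeta\oplus0$,
$W\zeta=T\zeta\oplus(1-T^*T)^{1/2}\zeta$, $\tilde g=g_V$ and $\tilde h=h_W$.

i) The value depends only on $T$. Indeed, in any realisation we have
$$
\tilde g\tilde h=(\tilde g/g_V)\cdot g_Vh_W\cdot(h_W\backslash\tilde h).
$$
By Lemma \ref{lemma-basic}, the first factor fixes $V\xi$ and the last one fixes
$W\eta$. So the value equals $[V\xi,g_Vh_W,W\eta]$, by (\ref{eq-invariance}). The
closure of $VE+WE$ reduces $g_V$ and $h_W$, so we may assume that it is all of
$\tilde E$. Then $T$ determines $(\tilde E,V,W)$ up to a unitary, because
$$
\|V\zeta+W\zeta'\|^2=\|\zeta\|^2+\|\zeta'\|^2+2\,\mathrm{Re}\,\zeta^*T\zeta' .
$$
We denote the common value by $\Lambda(T)$. Clearly
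$\|\Lambda(T)\|\leq\|\xi\|\,\|\eta\|$.

ii) Given realisations of $T_1$ and $T_2$, take the direct sums of the spaces and
of the representations, with the isometries
$$
V\zeta=\sqrt t\,V_1\zeta\oplus\sqrt{1-t}\,V_2\zeta,\qquad
W\zeta=\sqrt t\,W_1\zeta\oplus\sqrt{1-t}\,W_2\zeta .
$$
This realises $tT_1+(1-t)T_2$, with value $t\Lambda(T_1)+(1-t)\Lambda(T_2)$.
Replacing $W$ by $\lambda W$ gives $\Lambda(\lambda T)=\lambda\Lambda(T)$ for
$|\lambda|=1$. Hence $\Lambda$ extends from the unit ball to a complex linear map
on $B(E)$.

iii) Let $T_\alpha\to T$ weakly in the unit ball, and choose a realisation of each
$T_\alpha$. Along any ultrafilter containing the tails of the net, their
ultraproduct, with $V\zeta=(V_\alpha\zeta)$ and $W\zeta=(W_\alpha\zeta)$, is a
realisation of $T$. Its value is the weak$^*$ limit of $\Lambda(T_\alpha)$ along
the ultrafilter. This proves the continuity.

iv) The identity is realised by $\tilde E=E$, $V=W=1$, $\tilde g=g$ and
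$\tilde h=h$. For unit vectors $\zeta,\zeta'$, the operator $\zeta\zeta'^*$ is
realised on $E\otimes E$ by $V\theta=\theta\otimes\zeta'$,
$W\theta=\zeta\otimes\theta$, $\tilde g=g^{[1]}$ and $\tilde h=h^{[2]}$. By
(\ref{eq-tensor}) its value is $[\xi,g,\zeta][\zeta',h,\eta]$. The case of
arbitrary vectors follows by scaling.
\end{proof}

Applying the lemma to the finite partial sums of $1=\sum_s\beta_s\beta_s^*$, we
obtain the next result.

\begin{corollary}
For every orthonormal basis $(\beta_s)$ of $E$ we have, in the weak$^*$ topology,
\begin{equation}
\label{eq-product}
[\xi,gh,\eta]=\sum_s\,[\xi,g,\beta_s]\,[\beta_s,h,\eta].
\end{equation}
\end{corollary}

\subsection{Structure of the convolution algebra}

An element $a$ of a unital Banach algebra is {\em hermitian} if $f(a)$ is real
for every bounded functional $f$ with $\|f\|=f(1)=1$. We use two classical
theorems.
\begin{itemize}
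\item The Vidav--Palmer theorem \cite[\S 38]{BD}. If every element of a complex
Banach algebra with unit of norm one has the form $p+\ii q$, with $p$ and $q$
hermitian, then the algebra is a C$^*$-algebra for its given norm and for the
involution $(p+\ii q)^*=p-\ii q$.
\item Sakai's theorem \cite[\S 1.16]{Sak}. A C$^*$-algebra which is the dual of a
Banach space is isomorphic to a von Neumann algebra, and the isomorphism carries
the weak$^*$ topology to the ultraweak topology.
\end{itemize}

\begin{theorem}
\label{thm-R}
The algebra $R$ is a C$^*$-algebra, with
\begin{equation}
\label{eq-star}
[\xi,g,\eta]^*=[\eta,g^{-1},\xi].
\end{equation}
As a von Neumann algebra with predual $L$, it is a product of full matrix
algebras.
\end{theorem}

\begin{proof}
Let $a=[\xi,g,\eta]$ and $b=[\eta,g^{-1},\xi]$, with $g\in G(E)$. By scaling we
may assume $\|\eta\|=1$. Add a new unit vector $\nu$ orthogonal to $E$, and
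replace $g$ by $g\oplus e$. For $|\lambda|=1$, consider the unit vector
$\zeta=(\eta+\lambda\nu)/\sqrt2$. Apply Lemma \ref{lemma-insertion} to the
elements $g^{-1},g$ and to the vectors $\zeta,\zeta$. We obtain a contraction
$\Lambda:B(E\oplus\C\nu)\to R$ with $\Lambda(1)=[\zeta,e,\zeta]=1$.

If $f\in R^*$ and $\|f\|=f(1)=1$, then $f\circ\Lambda$ is a state. So $\Lambda$
sends self-adjoint operators to hermitian elements. In particular
$$
\Lambda(\xi\nu^*+\nu\xi^*)
=[\zeta,g^{-1},\xi][\nu,g,\zeta]+[\zeta,g^{-1},\nu][\xi,g,\zeta]
=\tfrac12\big(\lambda b+\bar\lambda a\big)
$$
is hermitian. Taking $\lambda=1$ and $\lambda=\ii$, we see that $p=(a+b)/2$ and
$q=(a-b)/2\ii$ are hermitian. Since $a=p+\ii q$ and $b=p-\ii q$, the Vidav--Palmer
theorem gives the first assertion.

By Sakai's theorem, we may regard $R$ as a von Neumann algebra on a Hilbert
space. On its unit ball the involution is weak$^*$ continuous, and the product is
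jointly weak$^*$ continuous by Proposition \ref{prop-banach}. Hence $U(R)$ is
closed in the unit ball, and is a compact topological group. Its identity
representation is weakly, hence strongly, continuous. By the classical
Peter--Weyl theorem, it is a direct sum of finite-dimensional irreducible
representations. These are representations of $R$, because $U(R)$ spans $R$.

So $R$ has a separating family of normal irreducible representations of finite
dimension. The support of each of them is a minimal central projection $z$, with
$zR$ a full matrix algebra. The distinct projections so obtained add up to $1$.
\end{proof}

\begin{proposition}
\label{prop-corep}
For a corepresentation $v\in M_m(H)$, put $\rho_v(a)=\big(a(v_{jk})\big)_{j,k}$
for $a\in R$. Then $v\mapsto\rho_v$ is a bijection from the corepresentations of
size $m$ onto the normal unital $*$-homomorphisms $R\to M_m(\C)$.
\end{proposition}

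\begin{proof}
The formula defines a bijection from $M_m(L)$ onto the weak$^*$ continuous linear
maps $R\to M_m(\C)$, and
$$
\rho_v\big([\xi,g,\eta]\big)=(1\otimes\xi)^*\,g(v)\,(1\otimes\eta).
$$
A corepresentation $v$ belongs to $M_m(L)$ by Example \ref{ex-linear}. The map
$\rho_v$ is then unital, it is multiplicative by (\ref{eq-tensor}), and it
preserves the involution by (\ref{eq-star}).

Conversely, let $v\in M_m(L)$ be such that $\rho_v$ is a unital
$*$-homomorphism. Then $\eps(v)=1$. Applying $\rho_v$ to (\ref{eq-product}) and to
(\ref{eq-star}) gives
$$
(gh)(v)=g(v)h(v),\qquad g^{-1}(v)=g(v)^*
$$
for all $g,h\in G(E)$. So $g(v)$ is unitary. Choosing $g$ and $h$ such that
$\langle g,h\rangle$ is faithful on $H\sqcup H$, we find that $v$ is a
corepresentation.
\end{proof}


\section{Classification of compact dual groups}

\subsection{Cogroups as free products of Brown algebras}

The trivial corepresentation $1\in H$ gives a normal character of $R$. By Theorem
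\ref{thm-R} we can therefore write
$$
R=\C\times\prod_{i\in I}M_{n_i}(\C),
$$
where the first coordinate is the evaluation at $1\in L$. By Proposition
\ref{prop-corep}, the other coordinates are given by corepresentations
$u^i\in M_{n_i}(H)$. The element $1$ and the entries of the $u^i$ separate the
points of $R=L^*$, so they span a dense subspace of $L$.

\begin{theorem}
\label{thm-main}
Let $H$ be a cogroup C$^*$-algebra. The corepresentations $u^i$ define an
isomorphism of cogroups $\theta:H_\bfn\to H$.

As a consequence, every representable functor in groups on unital C$^*$-algebras
is isomorphic to
$$
A\longmapsto\prod_{i\in I}U\big(M_{n_i}(A)\big)
$$
for some family $(n_i)_{i\in I}$ of positive integers.
\end{theorem}

\begin{proof}
Let $\theta$ send the generating matrix of the $i$th Brown algebra to $u^i$. It
induces the natural homomorphism $G\to G_\bfn$ given by $g\mapsto(g(u^i))_i$. It
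remains to prove that $\theta$ is bijective.
\medskip

\noindent
i) Let $H_0$ be the image of $\theta$. Suppose that $g,h\in G(E)$ agree on $H_0$.
Then $(g\backslash h)(u^i)=g(u^i)^*h(u^i)=1$ for all $i$, so $g\backslash h$
agrees with $e$ on $L$. By Theorem \ref{thm-separation} we have $g=h$.

Now epimorphisms of C$^*$-algebras are surjective \cite{Rei}; we recall the
argument. If $H_0\neq H$, some non-zero hermitian functional vanishes on $H_0$.
Its Jordan decomposition gives, after scaling, two distinct states
$\omega_1,\omega_2$ which agree on $H_0$. Let $g$ be the direct sum of their GNS
representations, and let $\xi_1,\xi_2$ be the two cyclic vectors. The closures of
$g(H_0)\xi_1$ and $g(H_0)\xi_2$ are orthogonal, and carry equivalent cyclic
representations of $H_0$. Exchanging them gives a unitary $s$ which commutes with
$g(H_0)$ and sends $\xi_1$ to $\xi_2$. Then $s^*g(\cdot)s$ and $g$ agree on $H_0$,
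hence on $H$. This gives $\omega_1=\omega_2$, a contradiction. So $\theta$ is
surjective.
\medskip

\noindent
ii) We can now identify $G(E)$ with the subgroup of
$G_\bfn(E)=\prod_iU(\C^{n_i}\otimes E)$ formed by the representations of $H_\bfn$
which vanish on $\ker\theta$. For $x\in H_\bfn$, the map $g\mapsto g(x)$ is
strongly continuous on $G_\bfn(E)$, endowed with the product of the strong
topologies. So $G(E)$ is a closed subgroup. We show that it is the whole group.

Let first $w=(w_i)\in G_\bfn(\C)$. The element $(1,w)$ of $R$ has norm one, so it
equals $[\xi,g,\eta]$ for some representation $g$ of $H$ and some unit vectors
$\xi,\eta$. Its first coordinate is $\xi^*\eta=1$, hence $\xi=\eta$. The
compression of the unitary $g(u^i)$ to $\C^{n_i}\otimes\xi$ is the unitary $w_i$,
so this subspace reduces $g(u^i)$. By i), the line $\C\xi$ reduces $g$, and the
restriction of $g$ to it is $w$. Thus $G(\C)=G_\bfn(\C)$.

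Now let $E$ be arbitrary and fix $i\in I$. Regard $U(\C^{n_i}\otimes E)$ as the
$i$th factor of $G_\bfn(E)$. Take the direct sum of an element of $G(\C)$, acting
on the line of a unit vector $\zeta$, and of $e$ on $\zeta^\perp$. This shows that
$G(E)$ contains $\exp(\ii\,a\otimes\zeta\zeta^*)$ for all self-adjoint
$a\in M_{n_i}(\C)$. The real span of the operators $a\otimes\zeta\zeta^*$ is the
space of self-adjoint operators $X$ of finite rank on $\C^{n_i}\otimes E$. By the
Lie product formula and by closedness, $G(E)$ contains $\exp(\ii X)$ for all such
$X$.

Every unitary on $\C^{n_i}\otimes E$ has the form $\exp(\ii Y)$, with $Y$ bounded
and self-adjoint. It is the strong limit of
\begin{equation}
\label{eq-approx}
\exp\big(\ii\,(1\otimes P)Y(1\otimes P)\big)
\end{equation}
as $P$ increases through the projections of finite rank on $E$. So $G(E)$
contains every factor of $G_\bfn(E)$. Being a closed subgroup, it equals
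$G_\bfn(E)$. In particular, a faithful representation of $H_\bfn$ vanishes on
$\ker\theta$, and $\theta$ is injective.
\end{proof}

\subsection{Properties of compact dual groups}

\begin{corollary}
\label{cor-morphisms}
The family $\bfn$ is determined by the cogroup $H_\bfn$, up to reindexing. Every
natural homomorphism $G_\bfn(A)\to U(M_m(A))$ has the form
$$
(w_i)_{i\in I}\longmapsto
s\,\big(1_r\oplus w_{i_1}\oplus\cdots\oplus w_{i_p}\big)\,s^*
$$
for some $s\in U(m)$, some $r\geq0$ and some finite list of indices, repetitions
being allowed.
\end{corollary}

\begin{proof}
Take $H=H_\bfn$, and let $v^i$ be its generating matrices. For $w\in G_\bfn(\C)$
we have $\rho_{v^i}([1,w,1])=w_i$, and the $w_i$ are arbitrary unitaries. So the
$\rho_{v^i}$ are irreducible, pairwise inequivalent, and different from the
character $\rho_1$. They give all the other factors of $R$. Indeed, if a factor
were missing, Theorem \ref{thm-main} would give a character $g\neq e$ with
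$g(v^i)=1$ for all $i$, which is impossible. Thus $\bfn$ can be read from $R$.

A normal unital representation of $R$ on $\C^m$ is a finite direct sum of
coordinate representations, up to unitary equivalence. The second claim now
follows from Proposition \ref{prop-corep}.
\end{proof}

The group of characters $G(\C)$ is compact for pointwise convergence. A compact
group {\bf lifts} to $H$ if it is isomorphic to $G(\C)$.

\begin{corollary}
\label{cor-lift}
\begin{enumerate}
\item A compact group lifts to a compact dual group if and only if it is a product
of unitary groups $U(n)$. In particular, no non-trivial finite group lifts, and
neither do $O(n)$, $Sp(n)$, or $SU(n)$ for $n\geq2$.
\item Every cogroup C$^*$-algebra is residually finite-dimensional. It contains a
dense $*$-subalgebra which is a dual group for the algebraic free product.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $G_\bfn(\C)=\prod_iU(n_i)$. If this group is not trivial, it maps
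continuously onto the circle $\T$, which the listed groups do not. This proves 1.

For 2, use (\ref{eq-approx}) in all coordinates, with the same $P$. It shows that
every representation is a pointwise strong limit of representations $g_0\oplus e$
with $g_0$ of finite dimension. So the finite-dimensional representations
separate points. The required subalgebra is generated by the entries of the
$u^i$.
\end{proof}

An algebraic dual group which has an enveloping C$^*$-algebra defines the same
functor on $\Cst$ as its envelope. So part 1 also answers the lifting question of
\cite{CU} for these dual groups, for instance for those generated by the entries
of unitary matrices.

Associativity entered at the start of our proof, through the double cosets. It
cannot be dropped: as in \cite{FS}, a group on commutative algebras may extend to
a non-associative loop.

\begin{example}
\label{ex-loop}
On $Q(A)=U(A)\times U(A)$, define
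$$
(u,v)\cdot(u',v')=\big(uu',\ v\,c(u,u')\,v'\big),\qquad c(u,u')=uu'u^*u'^* .
$$
The element $(1,1)$ is a unit. Both divisions exist, since we can solve for the
first coordinate and then for the second one. So $Q$ is a functor in loops,
represented by $\Unc{1}\sqcup\Unc{1}$. On commutative algebras it is the group
functor of the torus $\T^2$. However, the two bracketings of
$(u,1)\cdot(1,v)\cdot(u',1)$ give
$$
\big(uu',\,v\,c(u,u')\big)\qquad\mbox{and}\qquad\big(uu',\,c(u,u')\,v\big),
$$
and these differ for suitable $u,u',v\in U(2)$.
\end{example}


\section{Adjoint functors on C$^*$-algebras}

Let $\bar A$ be the $*$-ring $A$ with the conjugate scalar multiplication. The
involution is a natural isomorphism $\bar A\cong A^{\mathrm{op}}$, and
$A\mapsto\bar A$ is an automorphism of $\Cst$. The functor $A\mapsto M_n(A)$ has
a left adjoint, which sends $B$ to the relative commutant of $M_n(\C)$ in
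$B\sqcup M_n(\C)$, cf.~\cite{Phi}. A product of right adjoints is again a right
adjoint, the left adjoint being the free product of the left adjoints. In this
section we show that these constructions give all the right adjoint endofunctors.

\subsection{Natural homomorphisms of unitary groups}

\begin{lemma}
\label{lemma-continuity}
Let $F:\Cst\to\Cst$ preserve products, and let $\Psi:U(F(A))\to U(M_m(A))$ be a
natural homomorphism. Then $\Psi$ is norm continuous for each $A$.
\end{lemma}

\begin{proof}
Let $v_n\to1$ in $U(F(A))$. Regard $v=(v_n)$ as a unitary of
$\ell^\infty(F(A))=F(\ell^\infty(A))$. For every $N$, the quotient map
$q:\ell^\infty(A)\to\ell^\infty(A)/c_0(A)$ factors through the projection onto the
coordinates $n>N$. Therefore
$$
\|F(q)(v)-1\|\leq\sup_{n>N}\|v_n-1\|,
$$
and $F(q)(v)=1$. By naturality, $\Psi(v)=(\Psi(v_n))_n$ and its image under $q$ is
$1$. This means that $\Psi(v_n)\to1$.
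\end{proof}

A continuous homomorphism of real Banach--Lie groups is analytic
\cite[Ch.~III, \S 8]{Bou}. So $\Psi$ has a differential, whose complex linear
extension we denote by $\psi:F(A)\to M_m(A)$. It is natural in $A$, it preserves
commutators and adjoints, and
\begin{equation}
\label{eq-Ad}
\Psi(\exp Y)=\exp\psi(Y)\ \mbox{ if }Y^*=-Y,\qquad
\psi(vYv^*)=\Psi(v)\,\psi(Y)\,\Psi(v)^* .
\end{equation}

\subsection{Right adjoints and autoequivalences}

\begin{theorem}
\label{thm-adjoint}
A functor $F:\Cst\to\Cst$ has a left adjoint if and only if there is a natural
isomorphism
$$
F(A)\cong\prod_{i\in I_+}M_{n_i}(A)\times\prod_{i\in I_-}M_{n_i}(A^{\mathrm{op}})
$$
for some families of positive integers.
\end{theorem}

\begin{proof}
We have seen that the condition is sufficient. Suppose that $F$ has a left adjoint
$F'$. Then $A\mapsto U(F(A))$ is represented by $F'(C(\T))$, and
$A\mapsto U(M_2(F(A)))$ is represented by $F'(\Unc{2})$. Applied to the first
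functor, Theorem \ref{thm-main} gives a natural isomorphism
$$
\Phi=(\Phi_i):U(F(A))\longrightarrow\prod_{i\in I}U\big(M_{n_i}(A)\big).
$$
Applied to the second one, it gives a jointly injective family of natural
homomorphisms
$$
\Psi:U\big(M_2(F(A))\big)\longrightarrow U\big(M_m(A)\big),
$$
where $m$ depends on $\Psi$. By (\ref{eq-Ad}), their differentials $\psi$ are
jointly injective too. We prove that each $\Phi_i$ extends to a linear or to a
conjugate linear map on $F(A)$.
\medskip

\noindent
i) Since $\Phi$ is onto, the map $\lambda\mapsto\Phi_i(\lambda1)$ sends $\T$ to the
centre of $U(n_i)$ when $A=\C$. It is continuous by Lemma \ref{lemma-continuity}.
So $\Phi_i(\lambda1)=\lambda^{k_i}1$ for some $k_i\in\Z$. By naturality this holds
for every $A$.

Fix one of the $\Psi$. Apply Corollary \ref{cor-morphisms} to the homomorphism
$(v,v')\mapsto\Psi(v\oplus v')$, whose source is the square of $G_\bfn$. After
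conjugating $\Psi$ by a scalar unitary, we have
$$
\Psi(v\oplus v')=1_r\oplus\bigoplus_{i\in J}\Phi_i(v)\oplus
\bigoplus_{i\in J'}\Phi_i(v')
$$
for two finite lists $J$ and $J'$. So the torus of the matrices $\lambda\oplus\mu$
acts on $\C^m$ with weights of the form $(k,0)$ or $(0,k)$. Let $E_\pm$ be the
weight spaces of $(\pm1,0)$, and let $E'_\pm$ be those of $(0,\pm1)$. Denote by
$\Phi_\pm(v)$ the direct sum of the $\Phi_i(v)$ with $i\in J$ and $k_i=\pm1$. We
regard it as an element of $M_m(A)$ supported on $E_\pm$.
\medskip

\noindent
ii) Let $\bfe_{jk}$ be the matrix units of $M_2(F(A))$, and put
$X=\psi(\bfe_{12})$. By naturality, $X$ is a scalar matrix. By (\ref{eq-Ad}), it
shifts weights by $(1,-1)$. The only possible pairs of weights are
$(0,1)\mapsto(1,0)$ and $(-1,0)\mapsto(0,-1)$. Therefore
$$
X=X_++X_-,\qquad X_+:E'_+\to E_+,\qquad X_-:E_-\to E'_- ,
$$
where each summand vanishes on the other weight spaces. The operator
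$XX^*-X^*X=\psi(\bfe_{11}-\bfe_{22})$ acts as $1$ on $E_+$ and as $-1$ on $E_-$.
Hence $X_+X_+^*$ and $X_-^*X_-$ are the projections onto $E_+$ and $E_-$.

For $v\in U(F(A))$ we have $v\,\bfe_{12}=(v\oplus1)\,\bfe_{12}\,(v\oplus1)^*$. So
(\ref{eq-Ad}) gives
\begin{equation}
\label{eq-corner}
\psi(v\,\bfe_{12})=\Phi_+(v)\,X_++X_-\,\Phi_-(v)^* .
\end{equation}
It follows that
$$
\Phi_+(v)=\psi(v\,\bfe_{12})\,X_+^*,\qquad
\Phi_-(v)=\psi(v\,\bfe_{12})^*\,X_- .
$$
Thus, for $i\in J$, the map $\Phi_i$ is the restriction of a linear map on $F(A)$
if $k_i=1$, and of a conjugate linear map if $k_i=-1$.
\medskip

\noindent
iii) Fix $i\in I$. Since $\Phi$ is onto, there is a $v\neq1$ in $U(F(\C))$ with
$\Phi_j(v)=1$ for all $j\neq i$. The maps $\psi$ are jointly injective, so one of
them satisfies $\psi(v\,\bfe_{12})\neq\psi(\bfe_{12})$. By (\ref{eq-corner}), the
index $i$ belongs to the corresponding list $J$, and $k_i=\pm1$.

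Put $I_\pm=\{i\in I\ |\ k_i=\pm1\}$. By ii), each $\Phi_i$ extends to a linear map
from $F(A)$ to $M_{n_i}(A)$ if $i\in I_+$, and to $M_{n_i}(\bar A)$ if $i\in I_-$.
Because the unitaries span $F(A)$, this extension is a natural unital
$*$-homomorphism. Together these maps give a morphism
$$
F(A)\longrightarrow\prod_{i\in I_+}M_{n_i}(A)\times\prod_{i\in I_-}M_{n_i}(\bar A)
$$
which is bijective on unitary groups. It is surjective because the unitaries span
the target. It is injective because a self-adjoint $y$ in its kernel satisfies
$\exp(\ii ty)=1$ for all real $t$.
\end{proof}

\begin{corollary}
\label{cor-auto}
Every autoequivalence of the category of unital C$^*$-algebras is naturally
isomorphic to exactly one of the two functors $A\mapsto A$ and
$A\mapsto A^{\mathrm{op}}$.
\end{corollary}

\begin{proof}
An autoequivalence $F$ has a left adjoint and preserves the initial object. So
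$F(\C)\cong\C$, and the product in Theorem \ref{thm-adjoint} has a single factor,
with $n_i=1$.

A natural isomorphism $A\to\bar A$ would restrict to a natural automorphism of the
group $U(A)$. By Corollary \ref{cor-morphisms} this automorphism is the identity,
which contradicts conjugate linearity.
\end{proof}


\section{Appendix: Equivalence relations on state spaces}

{\bf Proof of Proposition \ref{prop-convex}.}
Let $K$ be the state space of $B$. We work in the real Banach space of hermitian
functionals, which is the dual of the self-adjoint part of $B$. The set
$$
Z=\{a-b\ |\ a,b\in K,\ a\sim b\}
$$
is convex, symmetric and weak$^*$ compact. So $N=\bigcup_{m\geq1}mZ$ is a real
linear subspace. The invariant elements are exactly the self-adjoint elements
annihilated by $N$.
\medskip

\noindent
i) We claim that if $p,q\in K$ and $p-q\in N$, then $p\sim q$. Write
$p-q=m(a-b)$, with $a\sim b$ and $m\geq1$. By convexity and reflexivity,
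$$
\frac{p+mb}{1+m}=\frac{q+ma}{1+m}\ \sim\ \frac{q+mb}{1+m}.
$$
Fix $n\geq1$, and for $0\leq j\leq n$ put
$$
p_j=\frac{jp+(n-j)q+mb}{n+m}\in K .
$$
For $j<n$, the states $p_{j+1}$ and $p_j$ are obtained from the two equivalent
states above by the same convex combination with $p$ and $q$. The three weights
are $(1+m)/(n+m)$, $j/(n+m)$ and $(n-j-1)/(n+m)$. So $p_{j+1}\sim p_j$, and
transitivity gives
$$
\frac{np+mb}{n+m}\ \sim\ \frac{nq+mb}{n+m}.
$$
Letting $n\to\infty$, we obtain $p\sim q$, since the graph is closed.
\medskip

\noindent
ii) Let $w\in N$ with $\|w\|\leq2$. Since $w(1)=0$, both parts of the Jordan
decomposition $w=w_+-w_-$ have norm $\|w\|/2\leq1$. Adding the same positive
multiple of a state to both parts, if necessary, we can write $w=p-q$ with
$p,q\in K$. By i), we have $w\in Z$.

So the intersection of $N$ with the closed ball of radius $2$ is the weak$^*$
compact set $Z$. By the Krein--\v Smulian theorem, $N$ is weak$^*$ closed. It is
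therefore the annihilator of the invariant elements. If two states $p,q$ agree on
these elements, then $p-q\in N$, and $p\sim q$ by i).
\hfill$\Box$


\end{document}
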